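\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\AB{\mathbf{A}}
\newcommand\B{\mathcal{B}}
\newcommand\V{\mathcal{V}}
\newcommand\D{\mathcal{D}}
\newcommand\cS{\mathcal{S}}
\newcommand\cR{\mathcal{R}}
\newcommand\sL{\mathsf{L}}
\newcommand\fS{\mathfrak{S}}
\newcommand\ot{\otimes}
\newcommand\lto{\longrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\title[Bottom tangles in handlebodies over a ring]{The Vassiliev--Goussarov filtration of bottom tangles in handlebodies over an arbitrary ring}
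\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habiro and Massuyeau proved that, over a field of characteristic $0$, the Vassiliev--Goussarov filtration on bottom tangles in handlebodies has chord diagrams in handlebodies as its associated graded. We determine, up to an additive constant, the range of degrees in which this holds over an arbitrary commutative ring $R$. If $p$ is the smallest prime that is not invertible in $R$, then it holds in degrees at most $p-2$ and fails in some degree at most $p+C$, where $C$ is an absolute constant. In particular, it holds in all degrees if and only if $R$ is a $\Q$-algebra. The failure occurs for one arc in a solid torus, and also for string links in the cube, three strands being enough when $p$ is large. Hence, for every prime $p$, chord diagrams for string links have $p$-torsion, and some weight system modulo $p$ does not come from a finite type invariant.
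\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Kontsevich's theorem \cite{Ko,BN} identifies the graded quotients of the Vassiliev--Goussarov filtration with spaces of chord diagrams, in characteristic $0$. It was extended to tangles \cite{LM,KT} and to links in thickened surfaces \cite{AMR}. Habiro and Massuyeau \cite{HM} gave a functorial version for the category $\B$ of bottom tangles in handlebodies.

The question whether the hypothesis on the characteristic is needed goes back to Vassiliev; see \cite{BS,St}. For braids it is not \cite{Hu}. In the positive direction, denominators of the Kontsevich integral were estimated by Le \cite{Le} and by Alekseev, Podkopaeva and \v Severa \cite{APS}, and Boavida de Brito and Horel \cite{BH} proved a $p$-local version of the theorem for additive knot invariants of degree at most $p+1$. In the negative direction, Dogolazky and Kneissler found an element of order $2$ among chord diagrams of degree $5$ on two strands, and Stanford \cite{St} showed by a computer calculation that it vanishes in the associated graded. As far as we know, no failure at an odd prime, and no odd torsion in groups of chord diagrams, has been established before.

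\subsection{The map $G$ over a ring}

Let $R$ be a commutative ring, and let $V_m$ be the cube with $m$ handles. The set $\B(m,n)$ consists of the isotopy classes of framed $n$-component bottom tangles in $V_m$ \cite[\S 2]{HM}. For $m=0$, these are the same as framed string links with $n$ strands. The \emph{Vassiliev--Goussarov filtration}
$$R\B(m,n)=\V^0\supset\V^1\supset\V^2\supset\cdots$$
is defined by letting $\V^k$ be spanned by the alternating sums over $k$ disjoint crossing changes or framing changes \cite[\S 10.2]{HM}. Let $\AB^R_k(m,n)$ be the $R$-module generated by chord diagrams with $k$ chords on $n$ arcs in $V_m$, modulo the 4T relation. Resolving the double points of singular tangles gives a map
$$G_k:\AB^R_k(m,n)\lto \V^k/\V^{k+1}.$$
Let $\bar G_k$ be the analogous map for unframed tangles, whose source $\bar\AB^R_k(m,n)$ is the quotient by the 1T relation. The universality theorem \cite[Theorem 1.3]{HM} says that every $G_k$ is an isomorphism if $R$ is a field of characteristic $0$.

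\subsection{The range of the universality theorem}

Our main result treats all rings.

\begin{theorem}[see Sections \ref{sec:low} and \ref{sec:end}]\label{main}
There are constants $C$, $n_0$ and $p_0$ such that the following hold for every commutative ring $R$.
\begin{itemize}
\item[(a)] If $N\ge1$ and $(N+1)!$ is invertible in $R$, then $G_k$ is an isomorphism for all $k\le N$ and all $m,n$.
\item[(b)] Let $p$ be a prime that is not invertible in $R$. Assume that
$$m,n\ge1,\qquad\text{or}\qquad m=0,\ n\ge n_0,\qquad\text{or}\qquad m=0,\ n\ge3,\ p\ge p_0.$$
Then $G_k$ is not injective on $\AB^R_k(m,n)$ for some $k\le p+C$. The same is true of $\bar G_k$.
\end{itemize}
\end{theorem}

Part (a) is a routine consequence of \cite{APS} and \cite{HM}. The new statement is~(b). Together they locate the first failure up to an additive constant.

\begin{cor}\label{cor1}
Let $m,n\ge1$. The maps $G_k$ are isomorphisms for all $k$ if and only if $R$ is a $\Q$-algebra. Otherwise, let $p$ be the smallest prime that is not invertible in $R$. Then the smallest $k$ for which $G_k$ is not an isomorphism satisfies
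$$p-1\le k\le p+C.$$
\end{cor}

The next consequence concerns ordinary string links as well.

\begin{cor}\label{cor2}
Let $p$ be any prime, and let $(m,n)$ be as in Theorem \ref{main}(b).
\begin{itemize}
\item[(i)] For some $k\le p+C$, the group $\AB^\Z_k(m,n)$ has an element of order $p$ that lies in the kernel of $G_k$.
\item[(ii)] For some $k\le p+C$, there is a weight system $\bar\AB^\Z_k(m,n)\to\Fp$ that is not the symbol of any $\Fp$-valued invariant of degree at most $k$.
\end{itemize}
\end{cor}

The constants given by the proof are very large. We do not settle the case of knots, $(m,n)=(0,1)$; see Section \ref{sec:persp} for what remains open.

\subsection{Relations among 4T relations}

A kernel of $G_k$ arises from a linear dependence among 4T relations that does not lift to singular tangles. This point of view is due to Vassiliev and Hutchings; see \cite{Hu,BS}. We use the following dependences.

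A triple point of an arc in a handlebody with fundamental group $F$ determines a pair $(g,h)\in F^2$. Dependences among the associated 4T relations come from elements of $R[F^2]$ that are invariant under a certain group $\Gamma$, which contains $\tau:(g,h)\mapsto(g,ghg^{-1})$. Now view the handlebody as the complement of some straight strands of a string link. On the side of chord diagrams, $R[F^2]$ is then replaced with its associated graded $T\ot T$, where $T$ is a tensor algebra. If $G$ were injective, then every multilinear $\Gamma$-invariant of $T\ot T$ would be the leading term of an almost invariant element of $R[F^2]$. Modulo $p$, such elements are concentrated on commuting pairs. A count shows that there are too many multilinear invariants for this to happen.

Invariants of inner automorphisms in tensor powers of $T$ have been studied over $\Q$, in connection with Hochschild--Pirashvili homology, in \cite{TW,PV,GH}. We need no result from these works.

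\subsection{Organization of the paper}

Section \ref{sec:chord} recalls some facts on singular tangles and proves Theorem \ref{main}(a). Section \ref{sec:inv}, which is purely algebraic, constructs the invariants that do not lift. In Section \ref{sec:poles} we isolate a direct summand of the group of chord diagrams. In Section \ref{sec:lift} we compare it with singular arcs and prove Theorem~\ref{main}(b). Open cases are listed in Section \ref{sec:persp}.

\subsection{Conventions}

Rings have a unit. The letter $I$ denotes the augmentation ideal of the group ring under consideration. A tensor in letters $X_1,\dots,X_k$ is \emph{multilinear} if it has degree one in each letter. We put $\eta_k=1+\frac12+\dots+\frac1k$.

\section{Chord diagrams and singular tangles}\label{sec:chord}

In this section, we fix notation, dispose of framings and treat the low degrees.

\subsection{The 4T relation}

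A chord diagram in $V_m$ is a chord diagram on $n$ oriented arcs together with a homotopy class, relative to the endpoints, of maps to $V_m$. Take three disjoint intervals $1,2,3$ of the arcs that contain no chord end and are mapped to the same point. Let $t_{ab}$ denote the insertion of a chord between the intervals $a$ and $b$, products being read along the orientation. The 4T relations are
\begin{equation}\label{4T}
[t_{12},t_{13}+t_{23}]=0,
\end{equation}
for all choices and numberings of the intervals. We call $t_{12}$ the \emph{pivot} of \eqref{4T}.

To \emph{resolve} a double point is to take the positive crossing minus the negative one. A framed singular tangle is \emph{even} if all components of its resolutions have even framing numbers, computed in $\mathbb R^3\supset V_m$. We use two standard facts \cite{BN,KT,CDM}.
\begin{itemize}
\item[(S1)] Every chord diagram is the diagram of an even singular tangle, which is unique up to isotopy and crossing changes.
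\item[(S2)] Consider a triple point with branches $1,2,3$. Keep the double point of $1$ and $2$, and push the branch $3$ along $1$ or along $2$, in either direction. The diagrams of the four resulting singular tangles are the terms of \eqref{4T}. Their signed sum vanishes as soon as the new double point on the branch $3$ is resolved. The pivot need not be resolved.
\end{itemize}
Let $\V_\times^k\subset\V^k$ be spanned by the resolutions of singular tangles with $k$ double points. Using even representatives, we obtain a map
$$G^\times_k:\AB^R_k(m,n)\lto\V^k_\times/\V^{k+1}_\times,$$
and $G_k$ is its composition with the natural map to $\V^k/\V^{k+1}$.

\subsection{Framings}

The following lemma allows us to work with $G^\times$ only.

\begin{lemma}\label{framing}
Fix $m,n,N$. If $G_k$ is injective for all $k\le N$, or if $\bar G_k$ is injective for all $k\le N$, then $G^\times_k$ is injective for all $k\le N$.
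\end{lemma}

\begin{proof}
The first case is clear. For the second, let $\bar\B$ be the set of unframed tangles. Send an even tangle $K$ with framing numbers $2f_1,\dots,2f_n$ to
$$\bar K\ot q_1^{f_1}\cdots q_n^{f_n}\in R\bar\B\ot R[q_1^{\pm1},\dots,q_n^{\pm1}],$$
and the other tangles to $0$. Filter the target by the tensor product of the Vassiliev--Goussarov filtration and the filtration by monomials in $\theta_i=q_i-1$. Up to a monomial in the $q_i$, resolving a double point of the $i$-th arc with itself gives $(\bar K_+-\bar K_-)+\theta_i\bar K_+$. Thus our map is filtered, and it takes $G^\times(D)$ to $(\bar G\ot1)\Phi(D)$, where
$$\Phi(D)=\sum_J (D\setminus J)\,\theta^J\in\bar\AB^R(m,n)[\theta_1,\dots,\theta_n].$$
Here $J$ runs over the sets of chords each of which has both ends on one arc, and $\theta^J$ has a factor $\theta_i$ for each chord of $J$ on the $i$-th arc.

It remains to see that $\Phi$ is injective. Let $\Theta_i$ add an isolated, null-homotopic chord to the $i$-th arc; by 4T, its position is irrelevant. The usual deframing formula \cite[Chapter 4]{CDM}
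$$D\,\theta^\alpha\longmapsto\sum_J(-1)^{|J|}\Theta^\alpha\Theta^J(D\setminus J)$$
respects 4T and 1T, and it is left inverse to $\Phi$ by inclusion--exclusion.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}\label{sec:low}

The main theorem of \cite{APS} gives a rational Drinfeld associator such that, for every $j$, the denominators in degree $j$ involve only primes at most $j+1$. Modulo degree $>N$, this associator and the series $\exp(t/2)$ have coefficients in $\Z[1/(N+1)!]$. The identities satisfied by an associator take place in a free algebra and in the enveloping algebras of the Kohno--Drinfeld Lie rings. These are torsion-free, so the truncated identities hold over $\Z[1/(N+1)!]$, and hence over $R$.

The invariant $Z$ of \cite[\S\S 3.7, 8.4]{HM} is built from these two series by cabling, composition and inversion of series with constant term $1$. Its invariance is a formal consequence of the associator identities and of 4T. So it gives
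$$Z:R\B(m,n)\lto\bigoplus_{k\le N}\AB^R_k(m,n).$$
As usual, a crossing change contributes a chord and a framing change contributes half an isolated chord, up to higher terms. Therefore $Z(\V^k)$ lies in degrees $\ge k$, and the degree $k$ part of $Z$ is left inverse to $G_k$.

Let $q$ denote the addition of a positive curl. Then $q^2-1$ is realized by a crossing change and $2(q-1)=(q^2-1)-(q-1)^2$. As $2$ is invertible, $\V^k/\V^{k+1}$ is spanned by resolutions of singular tangles, which may be taken even. Hence $G_k$ is surjective.\qed

\section{Invariant tensors}\label{sec:inv}

In this section, we construct invariants of $T\ot T$ that cannot be lifted to the group ring modulo $p$.

\subsection{Word maps and polynomial functions}

Let $F$ be the free group on $x_1,\dots,x_r$, and let $T=\Z\langle X_1,\dots,X_r\rangle$ be the Hopf algebra in which the $X_i$ are primitive. The Magnus expansion $x_i\mapsto1+X_i$ identifies the associated graded of $R[F^a]$ with $R\ot T^{\ot a}$. The class of $\nu\in I^k$ in $I^k/I^{k+1}$ is its \emph{symbol}.

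A \emph{word map} $F^a\to F^b$ is a map given by $b$ group words in $a$ variables. It preserves the powers of $I$, and it induces the map $T^{\ot a}\to T^{\ot b}$ given by the same words in the Hopf algebra $T$. The latter preserves multidegrees and commutes with substitutions of Lie polynomials for the letters. Define invertible word maps of $F^2$ by
$$\iota(g,h)=(g,gh^{-1}),\qquad \kappa(g,h)=(gh^{-1},g),\qquad \tau(g,h)=\iota^2(g,h)=(g,ghg^{-1}).$$
The abelianizations of $\iota$ and $\kappa$ generate a dihedral subgroup $\Delta\subset GL_2(\Z)$ of order $12$. Let $\Gamma$ be the group of all automorphisms of the free group of rank two whose abelianization lies in $\Delta$, acting by word maps. It contains $\iota$, $\kappa$ and the swap $(g,h)\mapsto(h,g)$. By Nielsen's theorem \cite[\S 3.5]{MKS}, the kernel of $\Gamma\to\Delta$ is the group of inner automorphisms, which is free of rank two.

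Let $M_k$ be the multilinear part of $T\ot T$ for $r=k$, and set
$$Y_k=M_k^\Gamma.$$
A \emph{specialization} in $r$ letters is the image of an element of some $Y_k$ under a substitution $X_i\mapsto X_{\epsilon(i)}$, where $\epsilon:\{1,\dots,k\}\to\{1,\dots,r\}$ is any map.

A function on $F^2$ with values in $\Z$, $\Q$ or $\Fp$ is \emph{polynomial of degree at most $d$} if its linear extension vanishes on $I^{d+1}$. Equivalently, it is a linear combination of products $g_uh_v$ of Magnus coefficients of $g$ and $h$, with $|u|+|v|\le d$. Such a function defines a linear form on the degree $d$ part of $T\ot T$. Degrees add under products. We write $\delta\phi=\phi\circ\tau-\phi$.

\begin{definition}
An element $y\in T\ot T$, homogeneous of degree $k$, is \emph{$(p,N)$-obstructed} if there is $\phi:F^2\to\Fp$ of degree at most $N$ such that $\delta\phi$ has degree at most $k$ and $(\delta\phi)(y)\ne0$.
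\end{definition}

\begin{theorem}\label{algebra}
There are constants $C_0$, $r_0$, $p_0$ such that, for every prime $p$, some specialization in $r\le r_0$ letters is $(p,p+C_0)$-obstructed. If $p\ge p_0$, one can take $r=2$.
\end{theorem}

\subsection{Counting invariants}

Let $c(k,i)$ be the number of permutations of $k$ objects with $i$ cycles. Let $L$ be the free Lie algebra over $\Q$ on $X_1,\dots,X_k$. Since the multilinear part of a free Lie algebra on $b$ letters has dimension $(b-1)!$, that of $S^i(L)$ has dimension $c(k,i)$.

\begin{lemma}\label{count}
The sequence $\rk Y_k/(k!\,\eta_k)$ is unbounded.
\end{lemma}

\begin{proof}
Let $U_j\subset\Q\ot M_k$ be the $j$-th term of the Poincar\'e--Birkhoff--Witt filtration of $\Q\ot T\ot T=U(L\oplus L)$. This is the coradical filtration, so it is preserved by $\Gamma$, which acts by coalgebra automorphisms. The action on the associated graded $S(L\ot W)$, where $W=\Q^2$, is induced by the action of $\Delta$ on $W$. Hence $U_i/U_{i-1}$ is a sum of $c(k,i)$ copies of $W^{\ot i}$.

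Let $a_i=\dim(W^{\ot i})^\Delta$. The traces of the elements of $\Delta$ are $2,-2,1,1,-1,-1$ and six zeros. So $a_i=0$ for odd $i$, and $a_i=(2^i+2)/6$ for even $i>0$.

The rational cohomology of $\Gamma$ is the $\Delta$-invariant part of that of the inner automorphism group. Thus $H^2$ vanishes, $\chi=\dim H^0-\dim H^1$ is additive on finite-dimensional $\Q\Gamma$-modules, and $\chi(W^{\ot i})=a_i-a_{i+1}$. For even $j$, we obtain
\begin{equation}\label{euler}
\rk Y_k\ge\chi(U_j)=\sum_{i=1}^j a_i\big(c(k,i)-c(k,i-1)\big).
\end{equation}

We have $c(k,i)=(k-1)!\,e_{i-1}$, where $e_i$ is the $i$-th elementary symmetric function of $1,\frac12,\dots,\frac1{k-1}$. Moreover, $i\,e_i\ge(\eta_{k-1}-\eta_{i-1})\,e_{i-1}$. Take $k=\lceil(j+1)e^{2j}\rceil$, so that $\eta_{k-1}-\eta_j\ge2j$. Then
$$c(k,i+1)\ge\frac{2j}{i}\,c(k,i)\qquad(1\le i\le j).$$
All terms of \eqref{euler} are therefore non-negative, and the last one gives
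$$\rk Y_k\ge\frac{2^j}{12}\,c(k,j)\ge\frac{2^j}{12}\,(k-1)!\,\frac{(2j)^{j-1}}{(j-1)!}\ge(k-1)!\,\frac{(4e)^j}{24\,e\,j},$$
since $j^j/j!\ge e^{j-1}/j$. As $k\le2(j+1)e^{2j}$, we get
$$\frac{\rk Y_k}{k!}\ge\frac{(4/e)^j}{48\,e\,j(j+1)}.$$
This grows exponentially with $j$, whereas $\eta_k=O(j)$.
\end{proof}

For a Lie algebra $\mathfrak g$ over $\Q$, let $E(\mathfrak g)\subset U(\mathfrak g)\ot U(\mathfrak g)$ be the span of the elements $\ell^a\ot\ell^b$, with $\ell\in\mathfrak g$ and $a,b\ge0$. Under the symmetrization isomorphism $U(\mathfrak g)\cong S(\mathfrak g)$, this subspace is natural for all \emph{linear} maps of Lie algebras. In particular, $E(L)$ is multigraded. Let $E_k$ be its multilinear part. For $a+b=i$, the map $\ell^i\mapsto\ell^a\ot\ell^b$ extends linearly to $S^i(L)$, so
\begin{equation}\label{Ek}
\dim E_k\le\sum_i(i+1)\,c(k,i)=k!\,(1+\eta_k).
\end{equation}
The \emph{exponential expansion} $x_i\mapsto e^{X_i}$ takes $g\in F$ to the exponential of a Lie series. Hence it takes $g^a\ot g^b$ to a series all of whose components lie in $E(L)$.

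Single out one letter $B$. Let $\partial_B$ be the derivation of $T$ that maps $B$ to $1$ and the other letters to $0$, and put $\partial=\partial_B\ot1$. With $B=X_{k+1}$, we get $\partial:M_{k+1}\to M_k$.

\begin{lemma}\label{derivative}
For some $k$, there is $y_0\in Y_{k+1}$ with $\partial y_0\notin E_k$.
\end{lemma}

\begin{proof}
If $y\in Y_{k+1}$ and $\partial y=0$, then also $(1\ot\partial_B)y=0$, because $\Gamma$ contains the swap. An element of $M_{k+1}$ is a combination of insertions of $B$ into monomials $u\ot v$ of $M_k$. It is killed by both derivations if and only if, for each $u\ot v$, the coefficients of the insertions into $u$ add up to zero, and so do those of the insertions into $v$. Thus the $k$ substitutions $X_i\mapsto[B,X_i]$, performed one at a time, give a $\Gamma$-equivariant isomorphism from $M_k^{\oplus k}$ onto the joint kernel. It follows that the kernel of $\partial$ on $Y_{k+1}$ has rank $k\rk Y_k$.

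If the lemma were false, then \eqref{Ek} would give
$$\frac{\rk Y_{k+1}}{k!}\le\frac{\rk Y_k}{(k-1)!}+1+\eta_k\qquad\text{for all }k.$$
Hence $\rk Y_k=O(k!\,\eta_k)$, contradicting Lemma \ref{count}.
\end{proof}

\subsection{Two families of coboundaries}

Let $s:F^2\to\Z$ map $(g,h)$ to the exponent sum in $g$ of the generator corresponding to $B$. It has degree one and is $\tau$-invariant.

\begin{lemma}\label{large}
Let $f:F^2\to\Z$ be polynomial of degree at most $d$, with $f(g,g^a)=0$ for all $g\in F$ and $a\in\Z$. Then $s^{2d+2}f=\delta\phi$ for some polynomial function $\phi:F^2\to\Z$.
\end{lemma}

\begin{proof}
Identify elements of $F$ with their Magnus expansions, and regard $f$ as a bilinear form on power series over $\Q$. Give $B$ weight $1$ and the other letters weight $2$. Then $f(g,-)$ kills all series of weight $>2d$. Let $\mathfrak n$ be the closed ideal generated by the letters other than $B$. Define a continuous linear map $\lambda$ with values in $\mathfrak n$ by $\lambda(B^a)=0$ and
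$$\lambda(B^awB^b)=\sum_{i=0}^{a-1}B^i\,w\,B^{a+b-1-i},$$
where $w$ is a non-empty word that neither begins nor ends with $B$. This map lowers the weight by one, and $\lambda(Bu-uB)=u$ for $u\in\mathfrak n$.

Write $g=1+sB+g'$, where $g'$ has weight at least $2$. The operator $\Omega=\lambda\circ\ad_{g'}$ raises the weight, and
$$\lambda(gu-ug)=(s+\Omega)u\qquad(u\in\mathfrak n).$$
Set
$$\phi(g,h)=\sum_{i=0}^{2d}(-1)^is^{2d+1-i}f\big(g,\Omega^i\lambda(hg)\big).$$
This is an integral polynomial in finitely many Magnus coefficients of $g$ and $h$. The value $\delta\phi(g,h)$ is given by the same formula with $gh-hg$ in place of $hg$.

If $s=0$, both sides of the required identity vanish. Otherwise, there is $a\in\Q$ such that $u=h-g^a$ lies in $\mathfrak n$, where $g^a$ is defined by the binomial series. We have $f(g,g^a)=0$, since this expression is polynomial in $a$. Hence $f(g,h)=f(g,u)$. As $gh-hg=gu-ug$, the sum telescopes:
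$$\delta\phi(g,h)=f\big(g,(s^{2d+2}+s\,\Omega^{2d+1})u\big)=s^{2d+2}f(g,h).\qedhere$$
\end{proof}

\begin{lemma}\label{small}
Let $f:F^2\to\Fp$ be a polynomial function with $f(g^a,g^b)=0$ for all $g\in F$ and $a,b\in\Z$. Then $f=\delta\phi$ for some polynomial function $\phi:F^2\to\Fp$.
\end{lemma}

\begin{proof}
The polynomial functions $F^2\to\Fp$ are exactly those that factor through $Q^2$ for a finite $p$-group quotient $Q$ of $F$. Choose such a $Q$ for $f$, and let $q$ be its exponent, so that $f\circ\tau^q=f$. Extend $f$ continuously to $\hat F^2$, where $\hat F$ is the pro-$p$ completion of $F$.

Closed subgroups of $\hat F$ are free pro-$p$ groups \cite[\S 7.7]{RZ}. So a commuting pair lies in a procyclic subgroup, and $f$ vanishes on it. A non-commuting pair $(g,h)$ freely generates a free pro-$p$ group, so $g^q$ does not commute with $h$. The support of $f$ is compact. Hence there is a finite $p$-group quotient $Q'$, mapping onto $Q$, in which $g^q$ and $h$ do not commute for any $(g,h)$ in this support.

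A $\tau$-orbit in $Q'\times Q'$ that meets the support of $f$ thus has length divisible by $pq$. Since $f\circ\tau^q=f$, the sum of $f$ over every orbit is zero. Therefore $f=\delta\phi$ for a function $\phi$ on $Q'\times Q'$.
\end{proof}

\subsection{Proof of Theorem \ref{algebra}}

We first treat all but finitely many primes. Take $y_0\in Y_{k+1}$ as in Lemma \ref{derivative}. Let $F$ have rank two, with letters $B$ and $X$, and let $L'$ be the free Lie algebra over $\Q$ on these letters. Consider the substitution
$$\sigma:\quad B\longmapsto B,\qquad X_i\longmapsto\ad_B^i(X)\quad(1\le i\le k),$$
and put $y=\sigma(y_0)$. This is a specialization in two letters, since substituting multilinear commutators of new letters for the $X_i$ preserves $\Gamma$-invariance. Let $d+1$ be its degree. We have $\partial y=\sigma(\partial y_0)$, because $\partial_B$ kills $\ad_B^i(X)$.

By Lazard elimination \cite[Chapter 0]{Re}, the map $\sigma:L\to L'$ is injective, so it has a linear retraction. By the naturality of $E$, we get $\partial y\notin E(L')$. Choose a linear form on the degree $d$ part of $\Q\ot T\ot T$ that kills $E(L')$ but not $\partial y$. Compose it with the exponential expansion of $g\ot h$, and clear denominators. This gives $f:F^2\to\Z$ of degree at most $d$ such that $f(g,g^a)=0$ for all $g,a$, and $f(\partial y)\neq0$.

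The map $g\ot h\mapsto s(g,h)\,g\ot h$ is the derivation $(1+B)\partial_B$ on the first factor. Hence $sf$, which has degree at most $d+1$, satisfies $(sf)(y)=f(\partial y)$.

Let $\phi$ be given by Lemma \ref{large}; it does not depend on $p$. For a prime $p$, choose $0\le j\le p-2$ with $2d+2+j\equiv1\pmod{p-1}$. By Fermat's little theorem,
$$\delta(s^j\phi)=s^{2d+2+j}f\equiv sf\pmod p.$$
Thus $y$ is $(p,p+\deg\phi)$-obstructed for every prime $p$ not dividing $f(\partial y)$.

Now let $p$ be one of the finitely many remaining primes. By Lemma \ref{count} and \eqref{Ek}, we can fix $k$ with $\rk Y_k>\dim E_k$. The group $Y_k$ is a direct summand of $M_k$, so its image in $M_k/pM_k$ is not contained in that of $E_k\cap M_k$. Hence there are $y\in Y_k$ and a homomorphism $f_0:M_k\to\Fp$ that kills $E_k\cap M_k$ but not $y$.

Let $F$ have rank $k$, and let $f(g,h)$ be the value of $f_0$ on the multilinear part of the Magnus expansion of $g\ot h$. This part is the same for the exponential expansion, so $f(g^a,g^b)=0$ for all $g,a,b$. By Lemma \ref{small}, $y$ is $(p,N)$-obstructed for some $N$. It remains to take $C_0$ large enough for these finitely many primes.\qed

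\section{Chord diagrams with poles}\label{sec:poles}

In this section, we show that a group with an explicit presentation is a direct summand of the group of chord diagrams. All coefficients are integers.

\subsection{The group $\sL$}

Consider chord diagrams on $r+1$ strands numbered $0,\dots,r$. As in \cite{BDHLS}, we call the strands $1,\dots,r$ \emph{poles}. A chord is \emph{inner}, a \emph{hair} or \emph{polar} if it has two, one or no ends on the strand $0$, respectively. A diagram is \emph{admissible} if it has no polar chord, and its \emph{level} is then its number of inner chords. There are three kinds of 4T relations among admissible diagrams:
\begin{itemize}
\item[(P0)] those whose three intervals lie on the strand $0$;
\item[(P1)] $[t_{12},t_{13}+t_{23}]=0$, with $1,2$ on the strand $0$ and $3$ on a pole;
\item[(P2)] $[t_{23},t_{12}+t_{13}]=0$, with $1,2$ on the strand $0$ and $3$ on a pole.
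\end{itemize}
The relations (P0) and (P1) preserve the level. The relation (P2) expresses the effect of exchanging two consecutive ends on a pole by diagrams of the next level.

Let $\sL=\bigoplus_j\sL_j$ be the abelian group generated by the admissible diagrams of level at least $2$, modulo those relations (P0)--(P2) all of whose terms have level at least $2$. It is graded by the number of chords.

\begin{proposition}\label{retraction}
There is a graded homomorphism $\rho:\AB^\Z(0,r+1)\to\sL$ with the following properties.
\begin{itemize}
\item[(i)] It maps each admissible diagram of level at least $2$ to itself.
\item[(ii)] It kills every diagram that has a polar chord and in which, on each pole, the ends of the polar chords precede the ends of the hairs.
\end{itemize}
\end{proposition}

\subsection{Labels}

Fix a configuration of $d$ inner chords, with ends $1,\dots,2d$ in this order, and fix $k$ hair ends on the poles, named $X_1,\dots,X_k$. The ways of attaching the hairs to the $2d+1$ segments of the strand $0$ form a basis of the multilinear part of $T^{\ot(2d+1)}$. For variables $u_0,\dots,u_{2d}$, put $\gamma_a=u_0\cdots u_{a-1}$. The \emph{label} of the chord with ends $a<b$ is the word $\gamma_a\gamma_b^{-1}$.

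\begin{lemma}\label{labels}
The word map given by the $d$ labels and by $\gamma_{2d+1}$ identifies the quotient of the multilinear part of $T^{\ot(2d+1)}$ by (P1) with the multilinear part of $T^{\ot(d+1)}$.
\end{lemma}

\begin{proof}
The passage from the $u_a$ to the $\gamma_a$ is an invertible word map. It turns the difference between inserting a hair $X$ just before and just after the end $a$ into right multiplication by $X$ on the factor $\gamma_a$. So the relations (P1) for the chord $(a,b)$ form the image of right multiplication by the elements $X\ot1+1\ot X$ on the factors $\gamma_a,\gamma_b$. The invertible word map $(\gamma_a,\gamma_b)\mapsto(\gamma_a\gamma_b^{-1},\gamma_b)$ turns this into right multiplication by $X$ on the factor $\gamma_b$ alone. Taking the quotient applies the counit to that factor.
\end{proof}

\subsection{Jacobi diagrams}

Let $\D$ be the abelian group generated by Jacobi diagrams on the $r+1$ strands, modulo AS, IHX, and STU \emph{on the strand $0$ only}. A component of a Jacobi diagram is \emph{polar} if it has no leg on the strand $0$. We have
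$$\D=\D^*\oplus\bigoplus_{d\ge0}\D^d,$$
where $\D^*$ is spanned by the diagrams with a polar component, and $\D^d$ by the other diagrams whose degree exceeds their number of legs on the poles by $d$. The next lemma is a variant of \cite[Theorem 6]{BN}; we include a proof valid over $\Z$.

\begin{lemma}\label{jacobi}
The group $\D^d$ is presented by the admissible chord diagrams of level $d$ and the relations (P0), (P1).
\end{lemma}

\begin{proof}
These relations follow from STU on the strand $0$. We construct an inverse to the resulting map.

A \emph{routing} of a diagram without polar components is a choice of an outgoing edge at each trivalent vertex, such that following the outgoing edges always leads to the strand $0$. The chosen edges form rooted binary trees. Expanding each tree by STU into an iterated commutator, we get a combination of admissible chord diagrams.

Any two routings are connected by changes at one vertex at a time. Indeed, one may alter the vertices in the order of their distance to the strand $0$ in the second routing. Suppose that the outgoing edge at a vertex is changed from $e_1$ to $e_2$. Let $\ell$ be the iterated commutator, or the single chord end, that enters through the third edge. In both expansions, $e_1\cup e_2$ gives an inner chord. Up to sign, the expansions differ by the result of applying $\ad_\ell$ to one end of this chord plus the result of applying it to the other end. If $\ell$ is a single end, this is a relation (P0) or (P1). In general, $\ad_\ell$ is a combination of composites of such operators, and we get a sum of relations (P0), (P1). Thus the expansion is independent of the routing.

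The expansion clearly respects AS. It respects STU, as one sees by routing the vertex concerned directly to the strand $0$. For IHX, contract the middle edge, choose a routing of the contracted graph, and extend it to the three terms. The relation then becomes the Jacobi identity for commutators. So we have the required inverse.
\end{proof}

\subsection{Proof of Proposition \ref{retraction}}

Fix the number of legs on each pole, and let $\fS$ be the product of the symmetric groups that permute these legs on each pole. It acts on the corresponding part of $\D$. For a transposition $\sigma$ of two consecutive legs, let $\beta_\sigma$ join these legs at a new trivalent vertex with one leg on the pole. The STU relation on the poles reads $D-\sigma D=\beta_\sigma D$. It suffices to construct $\rho:\D\to\sL$ satisfying (i), (ii) and
\begin{equation}\label{stu}
\rho(D)-\rho(\sigma D)=\rho(\beta_\sigma D),
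\end{equation}
since 4T follows from STU.

On $\D^d$ with $d\ge2$, let $\rho$ be the map given by Lemma \ref{jacobi}. As $\beta_\sigma$ maps $\D^d$ to $\D^{d+1}$, it is enough to check \eqref{stu} on chord diagrams, where it is (P2).

We extend $\rho$ to $\D^0$, $\D^1$ and $\D^*$ by induction on the number of legs on the poles. Call a diagram in $\D^*$ \emph{sorted} if, on each pole, the legs of polar components come first. As part of the induction, we require that $\rho$ kill the sorted diagrams; this gives (ii). For a product $\pi=\sigma_l\cdots\sigma_1$ of transpositions of consecutive legs, put
$$\omega(\pi,D)=\sum_{i=1}^l\rho\big(\beta_{\sigma_i}\sigma_{i-1}\cdots\sigma_1D\big).$$
This depends only on $\pi\in\fS$, by the classical argument for the Poincar\'e--Birkhoff--Witt theorem. Namely, $\sigma^2=1$ is respected by AS. For disjoint $\sigma,\sigma'$, both $\rho\beta_\sigma(D-\sigma'D)$ and $\rho\beta_{\sigma'}(D-\sigma D)$ equal the value of $\rho$ on the diagram with both pairs of legs joined, by the induction hypothesis \eqref{stu}. For a braid relation, the six terms pair off by \eqref{stu} into the three terms of an IHX relation. Hence
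$$\omega(\pi'\pi,D)=\omega(\pi,D)+\omega(\pi',\pi D).$$

Suppose that a summand of $\D$ has the form $\Z\fS\ot_{\Z\fS'}\D'$, where $\fS'$ is a subgroup and $\omega$ vanishes on $\fS'\times\D'$. Then the formula $\rho(\pi D)=-\omega(\pi,D)$, for $D\in\D'$, is well defined on this summand. It vanishes on $\D'$ and satisfies \eqref{stu}.

By Lemmas \ref{labels} and \ref{jacobi}, the relevant parts of $\D^0$ and $\D^1$ are the multilinear parts of $T$ and $T\ot T$. These are free $\Z\fS$-modules, and we take $\fS'=1$. Decompose $\D^*$ according to the number of legs of polar components on each pole. For each summand, let $\D'$ be spanned by the sorted diagrams, and let $\fS'$ permute the polar legs and the other legs separately. For a generator $\sigma$ of $\fS'$, the map $\beta_\sigma$ takes sorted diagrams to sorted diagrams. So $\omega$ vanishes on $\fS'\times\D'$, and the induction is complete.\qed

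\subsection{From string links to handlebodies}

The following lemma transfers the problem to the string links with poles.

\begin{lemma}\label{transfer}
Assume that $m,n\ge1$, or that $m=0$ and $n\ge r+1$. If $G^\times_j$ is injective on $\AB^R_j(m,n)$, then so is the composite
\begin{equation}\label{composite}
R\ot\sL_j\lto\AB^R_j(0,r+1)\xrightarrow{\ G_j^\times\ }\V^j_\times/\V^{j+1}_\times.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find a map from string links with $r+1$ strands to $\B(m,n)$ that extends to singular links, preserves evenness, and induces a split injection $\sL\to\AB^\Z(m,n)$. Adding trivial arcs or handles induces split injections on chord diagrams. So the case $m=0$ follows from Proposition \ref{retraction}(i), and we may assume $m=n=1$.

Place the string link in a ball in $V_1$. Join its strands in the order $0,\dots,r$ into one evenly framed arc, by fixed arcs such that the one from the strand $i$ to the strand $i+1$ winds $2^i$ times around the handle. For a chord from a point $P$ to a point $P'$ of the arc, let $w\in\Z$ be the winding number of the loop formed by the chord and the part of the arc from $P$ to $P'$. A chord from the strand $i$ to the strand $i'$ acquires $w=2^{i'}-2^i$.

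Conversely, define $\Lambda:\AB^\Z(1,1)\to\AB^\Z(0,r+1)$ as follows. Take $r+1$ copies of the arc. Replace each chord from $P$ to $P'$ with the sum of the chords from $P$ on the copy $i$ to $P'$ on the copy $i'$, over all $(i,i')$ with $2^{i'}-2^i=w$. This respects 4T. Indeed, chords ending on different copies of an interval commute, so each of $[t_{12},t_{13}]$ and $[t_{12},t_{23}]$ becomes a sum of such commutators over the same set of triples of copies.

Let $D$ be admissible. The non-zero differences $2^{i'}-2^i$ are distinct, so each hair is sent back to itself. Each inner chord is sent to the sum of its $r+1$ copies, and those on the poles precede all hair ends. Thus the composite of the two maps sends $D$ to $D$ plus diagrams as in Proposition \ref{retraction}(ii). Hence $\rho\Lambda$ is the required retraction.
\end{proof}

\section{Lifting relations to singular arcs}\label{sec:lift}

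In this section, we show that the injectivity of \eqref{composite} forces specializations to lift to the group ring, and we conclude the proof of Theorem \ref{main}.

\subsection{Marked arcs}

A \emph{pole arc} is an even singular string link whose strands $1,\dots,r$ are fixed straight lines, considered up to isotopies preserving these lines. Its diagram is admissible. Its double points are either \emph{inner} or \emph{contacts} with a pole. Fact (S1) holds for pole arcs. Indeed, two of them with the same diagram can be made to agree near their double points, and then related by a generic homotopy of the strand $0$ and by insertions of pairs of curls.

Let $\cS$ be the free $R$-module on the pole arcs with exactly two double points, both inner. A \emph{marked arc of degree $j$} is a pole arc $K$ with $j$ double points, among which two inner ones are marked. Resolving the unmarked double points gives an element $[K]\in\cS$. These elements span a submodule $\cS^j$, and $\cS^{j+1}\subset\cS^j$. Resolving the two remaining double points gives a map $\res$ on $\cS$ with $\res(\cS^j)\subset\V^j_\times$.

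Let $\cR^j\subset\cS^j$ be spanned by the following elements:
\begin{itemize}
\item[(1)] the differences $[K]-[K']$, where $K$ and $K'$ have degree $j$ and differ only in their marks;
\item[(2)] the signed sums (S2) for a triple point of the strand $0$, in the presence of $j-2$ further double points, where the marks are the two double points coming from the triple point.
\end{itemize}
We have $\res(\cR^j)=0$.

\begin{lemma}\label{present}
The class of $[K]$ in $\cS^j/\cS^{j+1}$ depends only on the marked diagram of $K$, and these classes satisfy (P1). If \eqref{composite} is injective, then every $z\in\cS^j$ with $\res(z)=0$ lies in $\cR^j+\cS^{j+1}$.
\end{lemma}

\begin{proof}
The first assertion follows from (S1). In (P1), the moving double point is a contact, hence unmarked. So (S2) applies, whether the pivot is marked or not.

Modulo $\cR^j+\cS^{j+1}$, the marks are irrelevant by (1), and (P0) holds by (2). A relation (P2) of $\sL$ has at least two inner chords that are not involved in it. Marking these, we deduce the relation from (S2). We thus get a surjection
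$$R\ot\sL_j\lto\cS^j/(\cR^j+\cS^{j+1}),$$
whose composition with $\res$ is \eqref{composite}. The last assertion follows.
\end{proof}

\subsection{The map $\Psi$}

Identify $F$ with the fundamental group of the complement of the poles, based at the origin of the strand $0$, with $x_i$ a positive meridian of the $i$-th pole. For an arc without contacts, let $\gamma_a$ be the path from the origin to the point $a$ of the strand $0$. A double point with preimages $a<b$ has the \emph{label} $\gamma_a\gamma_b^{-1}\in F$.

The two chords of a generator of $\cS$ are nested, crossed or separated. We say accordingly that it has type $\mathrm N(g,h)$, $\mathrm X(g,h)$ or $\mathrm S(g,h)$, where $g$ is the label of the chord that starts first and $h$ is the other label. Define $\Psi:\cS\to R[F^2]$ by
$$\mathrm N(g,h)\longmapsto(g,h),\qquad \mathrm X(g,h)\longmapsto0,\qquad \mathrm S(g,h)\longmapsto(gh,h).$$
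For a triple point with preimages $1<2<3$, put $g=\gamma_1\gamma_3^{-1}$ and $h=\gamma_2\gamma_3^{-1}$. Reading off the types, we find
\begin{equation}\label{types}
\begin{aligned}
{}[t_{12},t_{23}]&=\mathrm S(gh^{-1},h)-\mathrm X(gh^{-1},h),\\
[t_{23},t_{13}]&=\mathrm N(g,h)-\mathrm X(g,h),\\
[t_{13},t_{12}]&=\mathrm N(\iota(g,h))-\mathrm X(\kappa(g,h)).
\end{aligned}
\end{equation}
Their images under $\Psi$ are $(g,h)$, $(g,h)$ and $\iota(g,h)$. Each 4T relation at the triple point is the difference of two lines of \eqref{types}.

\begin{lemma}\label{psi}
We have $\Psi(\cS^j)\subset I^{j-2}$ and $\Psi(\cR^j)\subset(\iota-1)I^{j-2}$.
\end{lemma}

\begin{proof}
If $K$ has an unmarked inner double point, then $\Psi[K]=0$, since its two resolutions have the same labels. This applies to the elements (1), and to the elements (2) with a further inner double point.

Otherwise, there are $j-2$ contacts. Cut the strand $0$ at the preimages of the marked points, or of the triple point. Join these points and the end of the strand to the origin by paths, so that the segments become loops $u_0,u_1,\dots$ in $F$. The two resolutions of a contact with the $i$-th pole differ by the insertion of a conjugate of $x_i$. Hence the alternating sum of the tuples $(u_0,u_1,\dots)$ lies in $I^{j-2}$, and its symbol is the tensor product of the words in the $X_i$ spelled by the contacts along the segments. The labels are obtained from the tuple by a word map. Together with \eqref{types}, this gives both inclusions.
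\end{proof}

\subsection{The lifting theorem}

We can now lift the invariants of Section \ref{sec:inv}.

\begin{theorem}\label{lifting}
Assume that \eqref{composite} is injective for all $j\le N+2$. Let $y$ be a specialization of degree $k$ in $r$ letters. Then there is $\nu\in I^k\subset R[F^2]$ with symbol $y$ such that $(\tau-1)\nu\in I^{N+1}$.
\end{theorem}

\begin{proof}
Let $y$ be obtained from $\tilde y\in Y_k$ by the map $\epsilon$. Let $\mu$ be the image of $\tilde y$ in the multilinear part of $T^{\ot4}$ under the word map
$$(g,h)\longmapsto(u_0,u_1,u_2,u_3)=(g,\,g^{-1}h,\,h^{-1},\,1).$$
With $\gamma_a=u_0\cdots u_{a-1}$, this map satisfies $\gamma_1\gamma_3^{-1}=g$, $\gamma_2\gamma_3^{-1}=h$ and $\gamma_4=1$.

Realize each monomial of $\mu$ by an arc with one triple point and $k$ contacts. The contact $X_i$ lies on the pole $\epsilon(i)$, the contacts on each pole are ordered by their indices, and the monomial gives their positions on the four segments of the strand $0$. Let $z\in\cR^{k+2}$ be the corresponding combination of the elements (2) for the relation $[t_{13},t_{12}]-[t_{23},t_{13}]$. By \eqref{types} and the proof of Lemma \ref{psi},
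$$\Psi(z)=(\iota-1)\nu_0,\qquad\text{where $\nu_0\in I^k$ has symbol $y$.}$$

Next, apply Lemma \ref{labels} to the diagrams of $z$. By \eqref{types}, the nested diagrams contribute $(\iota\tilde y-\tilde y)\ot1$, and the crossed ones contribute $(\tilde y-\kappa\tilde y)\ot1$. Both vanish. So this combination of diagrams is a sum of relations (P1), and $z\in\cS^{k+3}$ by Lemma \ref{present}.

We have $\res(z)=0$. Applying the last assertion of Lemma \ref{present} successively for $j=k+3,\dots,N+2$, we find $z_j\in\cR^j$ such that
$$z-\sum_jz_j\in\cS^{N+3}.$$
By Lemma \ref{psi}, $\Psi(\sum_jz_j)=(\iota-1)\nu_1$ for some $\nu_1\in I^{k+1}$. Moreover, $\nu=\nu_0-\nu_1$ satisfies $(\iota-1)\nu\in I^{N+1}$. Finally, $\tau-1=(\iota+1)(\iota-1)$.
\end{proof}

\subsection{Proofs of Theorem \ref{main}(b) and of the corollaries}\label{sec:end}

Take $C_0$, $r_0$, $p_0$ from Theorem \ref{algebra}, and set $C=C_0+2$, $n_0=r_0+1$ and $N=p+C_0$. Let $y$ be a $(p,N)$-obstructed specialization in $r$ letters given by that theorem, and let $\phi$ be the corresponding function. Our assumption on $(m,n)$ implies that of Lemma~\ref{transfer}.

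Suppose that $G_j$, or $\bar G_j$, is injective for all $j\le p+C$. By Lemmas \ref{framing} and \ref{transfer}, the map \eqref{composite} is injective for all $j\le N+2$. Take $\nu$ as in Theorem \ref{lifting}. Since $p$ is not invertible, the ring $R/pR$ contains $\Fp$. Evaluating in this ring, we get
$$0=\phi\big((\tau-1)\nu\big)=(\delta\phi)(\nu)=(\delta\phi)(y)\neq0.$$
This contradiction proves Theorem \ref{main}(b).\qed

\medskip
Corollary \ref{cor1} follows from (a) and (b), as $G_0$ is an isomorphism over every ring. For Corollary \ref{cor2}(i), note that $G_k$ commutes with localization. By (a) for $R=\Q$, its kernel over $\Z$ is a torsion group. By (b) for $R=\Z_{(p)}$, this kernel has $p$-torsion for some $k\le p+C$. For Corollary \ref{cor2}(ii), apply (b) with $R=\Fp$, and take a linear form that does not vanish on the kernel of $\bar G_k$.

\section{Perspectives}\label{sec:persp}

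\subsection{Knots and string links with few strands}

Theorem \ref{main}(b) covers every handlebody of positive genus and every prime. In the cube, it says nothing about $n=1,2$, and for $3\le n<n_0$ it needs $p\ge p_0$. The case $n=2$, $p=2$ is covered by \cite{St}. Our argument uses one moving strand and at least two poles, because $\tau$ is trivial when $F$ is cyclic. One can join the strands of the kernel elements into a single one, but we cannot show that the result is non-zero. So the injectivity of $G_k$ over $\Z$ for knots remains open.

\subsection{The constant $C$}

Lemma \ref{count} is a crude estimate and gives no practical value of $C$. It would be interesting to find the smallest $k$ in Lemma \ref{derivative}, and to decide whether the first degree of failure over $\Fp$, minus $p$, is eventually constant.

\begin{thebibliography}{99}

\bibitem{APS} A. Alekseev, M. Podkopaeva and P. \v Severa, \emph{On rational Drinfeld associators}, Selecta Math. 17 (2011); arXiv:1002.2331.

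\bibitem{AMR} J. E. Andersen, J. Mattes and N. Reshetikhin, \emph{Quantization of the algebra of chord diagrams}, Math. Proc. Cambridge Philos. Soc. 124 (1998), 451--467.

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology 34 (1995), 423--472.

\bibitem{BDHLS} D. Bar-Natan, Z. Dancso, T. Hogan, J. Liu and N. Scherich, \emph{Goldman--Turaev formality from the Kontsevich integral}, preprint.

\bibitem{BS} D. Bar-Natan and A. Stoimenow, \emph{The fundamental theorem of Vassiliev invariants}, in: Geometry and Physics, Lecture Notes in Pure and Appl. Math. 184, Dekker; arXiv:q-alg/9702009.

\bibitem{BH} P. Boavida de Brito and G. Horel, \emph{Galois symmetries of knot spaces}, Compos. Math. 157 (2021); arXiv:2002.01470.

\bibitem{CDM} S. Chmutov, S. Duzhin and J. Mostovoy, \emph{Introduction to Vassiliev knot invariants}, Cambridge Univ. Press, 2012.

\bibitem{GH} N. Gadish and L. Hainaut, \emph{Configuration spaces on a wedge of spheres and Hochschild--Pirashvili homology}, Ann. H. Lebesgue 7 (2024), 841--902.

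\bibitem{HM} K. Habiro and G. Massuyeau, \emph{The Kontsevich integral for bottom tangles in handlebodies}, Quantum Topol. 12 (2021); arXiv:1702.00830.

\bibitem{Hu} M. Hutchings, \emph{Integration of singular braid invariants and graph cohomology}, Trans. Amer. Math. Soc. 350 (1998), 1791--1809.

\bibitem{KT} C. Kassel and V. Turaev, \emph{Chord diagram invariants of tangles and graphs}, Duke Math. J. 92 (1998), 497--552.

\bibitem{Ko} M. Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet Math. 16, Part 2 (1993), 137--150.

\bibitem{Le} T. T. Q. Le, \emph{On denominators of the Kontsevich integral and the universal perturbative invariant of $3$-manifolds}, Invent. Math. 135 (1999); arXiv:q-alg/9704017.

\bibitem{LM} T. T. Q. Le and J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. 102 (1996), 41--64.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

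\bibitem{PV} G. Powell and C. Vespa, \emph{Higher Hochschild homology and exponential functors}, Bull. Soc. Math. France 153 (2025); arXiv:1802.07574.

\bibitem{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford Univ. Press, 1993.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, second edition, Springer, 2010.

\bibitem{St} T. Stanford, \emph{Some computational results on mod $2$ finite-type invariants of knots and string links}, Geom. Topol. Monogr. 4 (2002), 363--376.

\bibitem{TW} V. Turchin and T. Willwacher, \emph{Hochschild--Pirashvili homology on suspensions and representations of $\mathrm{Out}(F_n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019); arXiv:1507.08483.

\end{thebibliography}

\end{document}
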